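\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Spl}{Spl}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\title{Cliques of components in Springer fibers of type A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kazhdan and Lusztig formed a graph on the components of a Springer fiber for $GL_N$ by joining
two components when they meet in codimension one, and they conjectured that it is the $W$-graph of a
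left cell.  Work of McLarnan and Warrington and of Williamson shows that the edge weights do not behave
as predicted.  We show that even the underlying graphs differ, and by an unbounded amount.  The graph of
a left cell is bipartite, whereas arbitrarily many components of a Springer fiber can contain one
subvariety of codimension one.  We also find, for $GL_{20}$, a triangle of components with three
different $\tau$-invariants.
\end{abstract}

\maketitle

\section{Introduction}

Let $e$ be a nilpotent endomorphism of a complex vector space $V$ of dimension $N$.  The
{\bf Springer fiber} of $e$ is the variety of complete flags
$$\B_e:=\{0=F_0\subset F_1\subset\cdots\subset F_N=V\mid eF_i\subseteq F_{i-1}\text{ for all }i\}.$$
Its irreducible components all have the same dimension~\cite{Spa}.  The {\bf intersection graph}
$\Gamma_e$ has these components as vertices, with an edge between two components when their
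intersection has dimension $\dim\B_e-1$.

Hecke algebra theory supplies a second graph with the same number of vertices, the graph of a
left cell of $S_N$ whose shape corresponds to $e$.  Two of its vertices $u$ and $w$ are joined when the
Kazhdan--Lusztig coefficient $\mu(u,w)$ is nonzero.  Kazhdan and
Lusztig~\cite[Section 6.3]{KL} conjectured in 1979 that $\Gamma_e$, with every edge given weight $1$, is
isomorphic as a $W$-graph to the graph of a left cell.  The codimension one intersections have since been
determined for hook and two-row shapes by Fung~\cite{Fung} and for two-column shapes by Melnikov and
Pagnon~\cite{MP}.  Pagnon and Ressayre~\cite{PR} constructed families of them for arbitrary shapes.

The conjecture is known to fail at the level of weights.  McLarnan and Warrington~\cite{MW} found an edge
of weight greater than $1$ in a left cell.  Williamson~\cite{Wil} showed that the basis of components of a
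Springer representation need not be the Kazhdan--Lusztig basis.  These statements do not concern
the underlying graphs, and they leave the question of whether two components meet in codimension one
exactly when the corresponding $\mu$ is nonzero.

We answer this question negatively, and we show that the two graphs can be arbitrarily far apart.
A {\bf marked partition} $\nu$ of $n$ is a partition in which one part, of size at least $2$, has been marked.
We let $\Spl(\nu)$ be the set consisting of $\nu$ and all the partitions obtained by splitting the marked part
into two parts.  The $\tau$-invariant of a component, which is its label in the $W$-graph, is recalled in
Section~\ref{sect:prelim}.

\begin{theorem*}
Let $n\geq 2$, and let $e$ have $n$ Jordan blocks of each of the sizes $1,2,\ldots,2n$, so that $N=n^2(2n+1)$.
Then $\B_e$ has distinct components $C_\lambda$, indexed by the partitions $\lambda$ of $n$, with the following
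properties.
\begin{enumerate}
\item For every marked partition $\nu$ of $n$, the intersection $\bigcap_{\lambda\in\Spl(\nu)}C_\lambda$ has codimension one in $\B_e$.
\item The $\lfloor n/2\rfloor+1$ components $C_\lambda$ for which $\lambda$ has at most two parts contain a common subvariety of codimension one, so they form a clique in $\Gamma_e$.
\item If $n=2$, there is a component $C'$ such that $C_{(1,1)}$, $C_{(2)}$, and $C'$ form a triangle in $\Gamma_e$ and have three different $\tau$-invariants.
\end{enumerate}
\end{theorem*}

Since $\mu(u,w)$ vanishes unless the lengths of $u$ and $w$ have opposite parity, the graph of a left cell is
bipartite.  Hence no bijection at all identifies it with $\Gamma_e$ when $n=2$ or $n\geq4$.  Indeed, the chromatic
number of $\Gamma_e$ is at least of order $N^{1/3}$.  An edge of a $W$-graph between two vertices with the same label
has no effect on the representation, so one might hope to save the conjecture by discarding such edges.
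Part (3) shows that this does not save it.

The closest earlier work concerns a pair of Schubert varieties for $GL_8$ found by Kashiwara and
Saito~\cite{KS}.  Their dimensions differ by $8$, and Braden~\cite{Bra} explained the reducible characteristic
variety in this example through the codimension one intersection of their conormal varieties.
Williamson~\cite{Wil} located the same singularity inside a cell.  Lanini and McNamara~\cite{LM} showed
that every singularity of a type A Schubert variety occurs inside a cell.  Our components $C_{(1,1)}$ and
$C_{(2)}$ for $n=2$ come from the Kashiwara--Saito pair.  Thus a single edge of $\Gamma_e$ with $\mu=0$ is close
to what is in these papers, although we have not seen one recorded.  The main new content here is the
family for all $n$ and the common divisor, for which we know of no precedent.

The proof starts with pairs $(x,y)$ of commuting $n\times n$ matrices with $x$ nilpotent.  There we can see
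a common divisor directly, by letting two eigenvalues of $y$ collide.  We then move this divisor three
times: to the conormal varieties of orbits of a quiver of affine type A, to the conormal varieties of Schubert
varieties for $GL_{2n^2}$, and finally to $\B_e$.  Every step is explicit, and no Kazhdan--Lusztig polynomial
needs to be computed.

Several ingredients have known relatives.  Our families of commuting pairs are matrix versions of
Lagrangian subvarieties of Hilbert schemes of points described in~\cite[Chapter 7]{Nak}.  A connection between
the Kashiwara--Saito example and the quiver with one loop was observed by Baumann~\cite{Bau}.  Our passage
to Schubert varieties joins two versions of Zelevinsky's construction~\cite{Zel} for an oriented path.  The
last step uses a chart of the kind appearing in work of Mirkovi\'c and Vybornov~\cite{MV}, and it plays the
role that the embedding of permutations plays in~\cite{LM}.

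Some questions remain.  We do not decide whether $\mu\neq0$ always forces the corresponding components to meet in
codimension one.  We do not know whether there are arbitrarily large cliques whose $\tau$-invariants are all
different.  Finally, we do not claim that $N=20$ is the smallest value for which $\Gamma_e$ can contain a triangle.

Section~\ref{sect:prelim} collects what we need about Springer fibers, conormal varieties, and quiver
representations.  The Main Theorem is proved in Section~\ref{sect:proof}.  Section~\ref{sect:consequences}
states the consequences for left cells and orbital varieties and identifies the Schubert varieties
that occur for $n=2$.

\section{Preliminaries}
\label{sect:prelim}

\subsection{Springer fibers}

All varieties are over $\CC$.  Let $d_j$ be the number of Jordan blocks of $e$ of size at least $j$.
Spaltenstein~\cite{Spa} proved that every component of $\B_e$ has dimension
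\begin{equation}
\label{eq:dim}
\dim\B_e=\sum_{j\geq1}\binom{d_j}{2}.
\end{equation}

A {\bf line of type $i$} in a variety of complete flags is a set obtained from one flag by varying $F_i$
freely between $F_{i-1}$ and $F_{i+1}$.  The {\bf $\tau$-invariant} of a component $C$ of $\B_e$ is
$$\tau(C):=\{i\mid eF_{i+1}\subseteq F_{i-1}\text{ for all }F\in C\}.$$
Equivalently, $i\in\tau(C)$ if $C$ is a union of lines of type $i$.  This is the label given to $C$ in~\cite{KL}.

\subsection{Conormal varieties}

Let $X$ be a smooth irreducible variety and $S\subseteq X$ an irreducible locally closed subset.  The
{\bf conormal variety} $\Lambda(S)\subseteq T^*X$ is the closure of the conormal bundle of the smooth locus of $S$.
It is irreducible of dimension $\dim X$.  It depends only on $\overline S$, and it determines $\overline{S}$.

We say that $S_1,\ldots,S_k$, where $k\geq2$, are {\bf adjacent} if their closures are distinct and
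$$\dim\big(\Lambda(S_1)\cap\cdots\cap\Lambda(S_k)\big)=\dim X-1.$$
When the closures are distinct, the left side is at most $\dim X-1$, so only a lower bound ever needs to be proved.

\begin{lemma}
\label{lem:transfer}
Let $S_1,\ldots,S_k$ be irreducible locally closed subsets of $X$.
\begin{enumerate}
\item Let $f:X'\to X$ be a smooth morphism with $X'$ irreducible, and suppose every $f^{-1}(S_i)$ is nonempty and
irreducible.  If the $f^{-1}(S_i)$ are adjacent, then so are the $S_i$.  The converse holds when $f$ is surjective.
\item If the $S_i$ are adjacent, then the $S_i\times\{0\}$ are adjacent in $X\times\CC^s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Smooth morphisms are open, so taking preimages under them commutes with taking closures.  Since
$\overline{S_i}\cap f(X')$ is dense in $\overline{S_i}$, the $S_i$ have distinct closures exactly when their preimages do.
Pulling back covectors embeds $X'\times_XT^*X$ as a closed subvariety of $T^*X'$.  The projection
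$p:X'\times_XT^*X\to T^*X$ is smooth of relative dimension $\delta=\dim X'-\dim X$.  We have
$\Lambda(f^{-1}(S_i))=p^{-1}(\Lambda(S_i))$, because this holds over the smooth loci and $p$ is open.  Therefore
$$\dim\bigcap_i\Lambda(f^{-1}(S_i))\leq\delta+\dim\bigcap_i\Lambda(S_i),$$
with equality if $f$ is surjective.  This proves (1).  For (2), note that
$\Lambda(S_i\times\{0\})=\Lambda(S_i)\times T_0^*\CC^s$.
\end{proof}

\subsection{Schubert varieties}
\label{sect:schubert}

Let $U$ be a vector space of dimension $r$ with a fixed partial flag $0=E'_0\subset E'_1\subset\cdots\subset E'_m=U$,
and let $P'\subseteq GL(U)$ be its stabilizer.  In any partial flag variety of $U$, the $P'$-orbit of a flag $G$ is
determined by the numbers $\dim(G_i\cap E'_j)$.  We call these finitely many orbits {\bf cells}.  A
{\bf Schubert variety} is the closure of a cell or, equivalently, a closed irreducible $P'$-stable subset.

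Let $\B(U)$ be the variety of complete flags.  By the trace pairing, $T^*\B(U)$ is the set of pairs $(F,\xi)$
with $\xi\in\End(U)$ and $\xi F_i\subseteq F_{i-1}$ for all $i$.  The union of the conormal bundles of the cells is
$$Z:=\{(F,\xi)\in T^*\B(U)\mid \xi E'_j\subseteq E'_{j-1}\text{ for all }j\}.$$
The components of $Z$ are the conormal varieties of the Schubert varieties, and they have dimension $\binom r2$.

\begin{lemma}
\label{lem:lines}
A Schubert variety $Y\subseteq\B(U)$ is a union of lines of type $i$ if and only if
$\xi F_{i+1}\subseteq F_{i-1}$ for all $(F,\xi)\in\Lambda(Y)$.
\end{lemma}

\begin{proof}
The condition $\xi F_{i+1}\subseteq F_{i-1}$ says that $\xi$ annihilates the tangent space to the line of type $i$
through $F$.  This gives one direction.  Conversely, suppose the condition holds on $\Lambda(Y)$.  Varying
$F_i$ freely produces an irreducible subset of $Z$ containing the component $\Lambda(Y)$.  This subset must
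equal $\Lambda(Y)$, so $Y$ is a union of lines of type $i$.
\end{proof}

\subsection{Representations of a cycle}
\label{sect:cycle}

Fix $n\geq2$.  Consider the quiver made of two paths
$$a_0\to a_1\to\cdots\to a_n\quad\text{and}\quad b_0\to b_1\to\cdots\to b_n$$
with a common {\bf source} $a_0=b_0$ and a common {\bf sink} $a_n=b_n$.  Its underlying graph is a cycle with $2n$
vertices.  Put a copy $U_v$ of $\CC^n$ at each vertex $v$.  Let $R$ be the space of representations
$M=(A_1,\ldots,A_n;B_1,\ldots,B_n)$, where $A_i:U_{a_{i-1}}\to U_{a_i}$ and $B_i:U_{b_{i-1}}\to U_{b_i}$.
Then $\dim R=2n^3$, and $L:=\prod_vGL(U_v)$ acts on $R$ with the isomorphism classes as orbits.

For $i\leq j$, write $A_{ij}:=A_j\cdots A_{i+1}$ and $B_{ij}:=B_j\cdots B_{i+1}$.  We call $M$ {\bf short} if
$A_{0n}=B_{0n}=0$.  The {\bf rank data} of $M$ consist of the ranks of all $A_{ij}$ and $B_{ij}$ together with
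$$\rk\begin{pmatrix}A_{0i}\\B_{0j}\end{pmatrix}\quad\text{and}\quad
\rk\begin{pmatrix}A_{in}&B_{jn}\end{pmatrix}\quad\text{for }1\leq i,j\leq n-1.$$

\begin{lemma}
\label{lem:rankdata}
Two short elements of $R$ with the same rank data lie in the same $L$-orbit.
\end{lemma}

\begin{proof}
Every indecomposable representation of this quiver is a band or a string~\cite{BR}.  In a band, all maps are
invertible.  A string has a basis indexed by the successive vertices of a walk without backtracking around
the cycle, and its maps connect consecutive basis vectors.  A summand of a short representation is thus a
string whose walk contains neither of the two paths entirely.  Such a walk is an arc of the cycle containing
at most one of the source and the sink.  It suffices to recover the multiplicity of each such arc.

For $0\leq i,j\leq n-1$, the number of summands that contain the source and extend at most $i$ steps along
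the first path and at most $j$ steps along the second is
$\dim(\ker A_{0,i+1}\cap\ker B_{0,j+1})$.  Since $A_{0n}=B_{0n}=0$, this number is determined by the rank data.
Inclusion--exclusion then gives the multiplicities of the arcs containing the source.  Dually, the dimensions
of $\im A_{in}+\im B_{jn}$ give the multiplicities of the arcs containing the sink.  For $1\leq i\leq j\leq n-1$,
the arc $a_i,\ldots,a_j$ has multiplicity
$$\rk A_{ij}-\rk A_{i-1,j}-\rk A_{i,j+1}+\rk A_{i-1,j+1},$$
and the arcs $b_i,\ldots,b_j$ are counted in the same way.
\end{proof}

By the trace pairing, a covector on $R$ is a tuple of maps $A_i^*:U_{a_i}\to U_{a_{i-1}}$ and
$B_i^*:U_{b_i}\to U_{b_{i-1}}$.  The {\bf moment} at $v$ of a point of $T^*R$ is
$$m_v:=\sum_{X\text{ ending at }v}XX^*-\sum_{X\text{ starting at }v}X^*X\in\End(U_v),$$
where $X$ runs over the maps $A_i$ and $B_i$.  A covector at $M$ is conormal to the orbit of $M$ if and only if all
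its moments vanish.

\section{Proof of Main Theorem}
\label{sect:proof}

We first derive the theorem from five propositions, which are proved in the subsections that follow.

\begin{proof}[Proof of Main Theorem]
Using the commuting pairs of Proposition~\ref{prop:commuting}, Proposition~\ref{prop:quiver} produces distinct
orbits $O_\lambda\subseteq R$ of short representations such that those indexed by $\Spl(\nu)$ are adjacent.

Proposition~\ref{prop:schubert} turns them into distinct Schubert varieties $Y_\lambda\subseteq\B(U)$ with the same
property.  Here the fixed flag $E'$ has $2n$ steps, each of dimension $n$.

Proposition~\ref{prop:springer}, applied to this flag, gives distinct components $C_\lambda:=C(Y_\lambda)$ of $\B_e$
satisfying (1).  Part (2) is the case $\nu=(n)$ of (1).

Finally, let $n=2$.  Proposition~\ref{prop:triangle} gives a third Schubert variety $Y'$, and
Proposition~\ref{prop:springer} shows that $C':=C(Y')$ satisfies (3).
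\end{proof}

\subsection{Commuting matrices}

For a partition $\lambda$ of $n$, let
$$K_\lambda:=\{(x,y)\in\mathfrak{gl}_n\times GL_n\mid xy=yx,\ x\text{ is nilpotent of Jordan type }\lambda\}.$$
Closures in this subsection are taken in $\mathfrak{gl}_n\times GL_n$.  A matrix is {\bf regular} if it is
conjugate to a companion matrix or, equivalently, if it has one Jordan block for each eigenvalue.

\begin{proposition}
\label{prop:commuting}
For every marked partition $\nu$ of $n$, there is a constructible set $D_\nu$ of dimension $n^2-1$ that is
contained in $\overline{K_\lambda}$ for all $\lambda\in\Spl(\nu)$.
\end{proposition}

\begin{proof}
List the parts of $\nu$ as $\nu_1,\ldots,\nu_k$, with the marked part first.  Let $D_\nu$ consist of the pairs
$(f(y),y)$ such that, for some distinct nonzero $\alpha_1,\ldots,\alpha_k$,
\begin{itemize}
\item $y$ is regular with characteristic polynomial $\prod_i(t-\alpha_i)^{\nu_i}$, and
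\item $\deg f<n$ and $f=(t-\alpha_1)^2\,h\prod_{i\geq2}(t-\alpha_i)$ for some polynomial $h$.
\end{itemize}
There are $k$ parameters for the $\alpha_i$, then $n^2-n$ for $y$, and $n-k-1\geq0$ for $f$.  The pair
$(f(y),y)$ determines $f$, because $y$ is regular, and it determines the $\alpha_i$ up to order.  Hence
$\dim D_\nu=n^2-1$.

We will use the following observation.  If $y'$ is regular and $f'$ is a polynomial with a simple zero at each
eigenvalue of $y'$, then $f'(y')$ is nilpotent, and its Jordan blocks have the same sizes as those of $y'$.

Fix a point $(f(y),y)$ of $D_\nu$.  For general $\delta$, the polynomial $f+\delta\prod_{i\geq1}(t-\alpha_i)$ has a
simple zero at each $\alpha_i$.  Letting $\delta\to0$ shows that our point lies in $\overline{K_\nu}$.

Now suppose $\lambda$ is obtained by splitting $\nu_1$ into positive parts $p$ and $q$.  Write $y=\gamma c\gamma^{-1}$,
where $c$ is a companion matrix.  Let $y_\epsilon=\gamma c_\epsilon\gamma^{-1}$, where $c_\epsilon$ is the
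companion matrix of
$$(t-\alpha_1)^p(t-\alpha_1-\epsilon)^q\prod_{i\geq2}(t-\alpha_i)^{\nu_i},$$
and let
$$f_{\epsilon,\delta}=(t-\alpha_1)(t-\alpha_1-\epsilon)(h+\delta)\prod_{i\geq2}(t-\alpha_i).$$
For general $(\epsilon,\delta)$, the observation shows that $(f_{\epsilon,\delta}(y_\epsilon),y_\epsilon)\in K_\lambda$.
At $\epsilon=\delta=0$, this pair is $(f(y),y)$.
\end{proof}

\begin{example}
Let $\nu=(4)$.  A point of $D_\nu$ has $y=\alpha+J$, where $J$ is nilpotent with one Jordan block, and
$x=c_2J^2+c_3J^3$.  For $c_2\neq0$, the matrix $x$ has type $(2,2)$.  Adding a small multiple of $J$ to $x$ gives
type $(4)$.  Separating one eigenvalue of $y$ from the other three, as in the proof, gives type $(3,1)$.
\end{example}

\subsection{From commuting matrices to quiver orbits}
\label{sect:toquiver}

Given any $x\in\mathfrak{gl}_n$ and $y\in GL_n$, let $\Pi(x,y)\in T^*R$ be the point with
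\begin{align*}
A_i&=x, & A_i^*&=1 &&(1\leq i\leq n),\\
B_1&=-xy^{-1}, & B_1^*&=y,\\
B_i&=-x, & B_i^*&=1 &&(2\leq i\leq n).
\end{align*}
Its moment at the source is $yxy^{-1}-x$, and all its other moments are zero.

Let $L_0\subseteq L$ be the subgroup acting trivially at the source, so $\dim L_0=2n^3-n^2$.  The morphism
$$\Theta:L_0\times\mathfrak{gl}_n\times GL_n\to T^*R,\qquad\Theta(l,x,y):=l\cdot\Pi(x,y)$$
is injective.  Indeed, the arrows other than $b_0\to b_1$ form a spanning tree, and the starred maps along
them determine $l$.  Once $l$ is known, $A_1$ and $B_1^*$ determine $x$ and $y$.

\begin{proposition}
\label{prop:quiver}
There are distinct $L$-orbits $O_\lambda\subseteq R$ of short representations, indexed by the partitions of $n$,
such that $\Pi(x,y)$ lies over $O_\lambda$ for all $(x,y)\in K_\lambda$.  For every marked partition $\nu$, the
orbits $O_\lambda$ with $\lambda\in\Spl(\nu)$ are adjacent.
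\end{proposition}

\begin{proof}
Let $(x,y)\in K_\lambda$, and let $M$ be the representation underlying $\Pi(x,y)$.  Since $y$ is invertible and
commutes with $x$, both $A_{ij}$ and $B_{ij}$ have the same kernel and image as $x^{j-i}$.  Thus $M$ is short,
because $x^n=0$.  Moreover, its rank data depend only on $\lambda$, and they determine $\lambda$.
Lemma~\ref{lem:rankdata} now gives the first statement.

All moments of $\Pi(x,y)$ vanish for $(x,y)\in K_\lambda$.  Hence
$\Theta(L_0\times K_\lambda)\subseteq\Lambda(O_\lambda)$, and by continuity
$\Theta(L_0\times\overline{K_\lambda})\subseteq\Lambda(O_\lambda)$.  By Proposition~\ref{prop:commuting}, each
$\Lambda(O_\lambda)$ with $\lambda\in\Spl(\nu)$ contains $\Theta(L_0\times D_\nu)$.  As $\Theta$ is injective, this set
has dimension $2n^3-1=\dim R-1$.
\end{proof}

\subsection{From quiver orbits to Schubert varieties}
\label{sect:toschubert}

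Let $U=\bigoplus_vU_v$.  We order the vertices in two ways:
\begin{align*}
\text{first order:}\quad& a_0,\ a_1,\ldots,a_{n-1},\ b_1,\ldots,b_{n-1},\ a_n;\\
\text{second order:}\quad& a_0,\ b_1,\ldots,b_{n-1},\ a_1,\ldots,a_{n-1},\ a_n.
\end{align*}
Write $v\prec v'$ if $v$ comes strictly before $v'$ in both orders.  This holds exactly when the quiver has a
nontrivial directed path from $v$ to $v'$.  Let $E$ and $E'$ be the flags formed by the sums of the $U_v$ over initial
segments of the first and second orders, respectively.  Let $\mathcal F$ be the partial flag variety containing $E$.
Cells and Schubert varieties are taken with respect to the stabilizer $P'$ of $E'$.

For $g\in\End(U)$, let $g(v',v):U_v\to U_{v'}$ denote the indicated block.  For sets $I$ and $J$ of vertices, let
$g[J,I]$ be the submatrix with rows in $J$ and columns in $I$.  Define
$$\mathcal U:=1+\bigoplus_{v\prec v'}\Hom(U_v,U_{v'})\subseteq GL(U).$$
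The cell of $g^{-1}E$ determines, and is determined by, the ranks of the matrices $g[J,I]$, where $J$ is a final
segment of the first order and $I$ is an initial segment of the second.  We call these the {\bf corner ranks} of $g$.

For $M\in R$, let $\iota(M)\in\mathcal U$ be the matrix $g$ with
$$g(a_j,a_i)=A_{ij}\quad(0\leq i<j\leq n),\qquad g(b_i,b_{i-1})=B_i\quad(1\leq i\leq n),$$
and with all other off-diagonal blocks zero.  Note that the two paths are treated differently.  The map
$\iota$ is $L$-equivariant, where $L$ acts on $\mathcal U$ by conjugation.

\begin{lemma}
\label{lem:cells}
Let $M\in R$ be short.  Then $g\in\mathcal U$ has the same corner ranks as $\iota(M)$ if and only if
$g\in\iota(L\cdot M)$.
\end{lemma}

\begin{proof}
Conjugation by $L$ preserves corner ranks.  Conversely, suppose $g$ and $\iota(M)$ have the same corner ranks.
Define $M'\in R$ by $A'_i=g(a_i,a_{i-1})$ and $B'_i=g(b_i,b_{i-1})$.  By Lemma~\ref{lem:rankdata}, it is enough to show
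that $g=\iota(M')$ and that $M'$ is short with the same rank data as $M$.  Each rank formula below applies
to $\iota(M)$ as well as to $g$.

First take $I=\{b_0,\ldots,b_i\}$ and $J=\{b_j,\ldots,b_n\}$, with $0\leq i\leq n-1$ and $1\leq j\leq n$.  If
$j\geq i+2$, then $\iota(M)[J,I]=0$; here we use $A_{0n}=0$.  Hence
\begin{equation}
\label{eq:bidiagonal}
g(b_l,b_k)=0\quad\text{whenever }l\geq k+2.
\end{equation}
If $j\leq i+1$, we use the identity blocks at $b_j,\ldots,b_i$ to eliminate their rows and columns, and we get
$$\rk g[J,I]=n(i-j+1)+\rk B'_{j-1,i+1}.$$
Thus $\rk B'_{kl}=\rk B_{kl}$ for all $k<l$.  In particular, $B'_{0n}=0$.

Next take
$$I=\{a_0,\ldots,a_i\}\cup\{b_1,\ldots,b_{n-1}\},\qquad J=\{a_j,\ldots,a_n\}\cup\{b_1,\ldots,b_{n-1}\},$$
with $i$ and $j$ in the same ranges.  Eliminating $b_1,\ldots,b_{n-1}$ changes only the block $g(a_n,a_0)$, and it
changes it by $\pm B'_{0n}=0$.  Therefore
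$$\rk g[J,I]=n(n-1)+\rk H_{ij},\quad\text{where }H_{ij}:=g[\{a_j,\ldots,a_n\},\{a_0,\ldots,a_i\}].$$
Let $1\leq j\leq n-1$.  For $\iota(M)$, the matrix $H_{jj}$ factors through $U_{a_j}$ and has rank $n$.  So it has rank
$n$ for $g$ too.  Since it contains the identity block at $a_j$, we obtain
$$g(a_l,a_k)=g(a_l,a_j)\,g(a_j,a_k)\quad\text{whenever }k<j<l.$$
It follows that $g(a_l,a_k)=A'_{kl}$ for all $k<l$.  Together with~\eqref{eq:bidiagonal}, this shows that
$A'_{0n}=0$ and $g=\iota(M')$.  For $i<j$, the blocks of $H_{ij}$ are $A'_{jl}A'_{ij}A'_{ki}$, so
$\rk H_{ij}=\rk A'_{ij}$.  Thus $\rk A'_{ij}=\rk A_{ij}$.

Finally, let $1\leq i,j\leq n-1$.  For $I=\{b_0,\ldots,b_{j-1}\}$ and
$J=\{a_i,\ldots,a_n\}\cup\{b_1,\ldots,b_{n-1}\}$, eliminating $b_1,\ldots,b_{j-1}$ leaves one column of blocks.  Its
possibly nonzero entries are $\pm B'_{0j}$ and the $A'_{0l}$ with $l\geq i$, so
$$\rk g[J,I]=n(j-1)+\rk\begin{pmatrix}A'_{0i}\\B'_{0j}\end{pmatrix}.$$
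For $I=\{a_0,\ldots,a_i\}\cup\{b_1,\ldots,b_{n-1}\}$ and $J=\{b_{j+1},\ldots,b_n\}$, eliminating
$b_{j+1},\ldots,b_{n-1}$ leaves one row of blocks.  Its possibly nonzero entries are $\pm B'_{jn}$ and the
$A'_{kn}$ with $k\leq i$, so
$$\rk g[J,I]=n(n-1-j)+\rk\begin{pmatrix}A'_{in}&B'_{jn}\end{pmatrix}.$$
Hence $M'$ and $M$ have the same rank data.
\end{proof}

\begin{lemma}
\label{lem:slice}
The morphism $f:P'\times\mathcal U\to\mathcal F$ given by $f(h,g)=hg^{-1}E$ is smooth.
\end{lemma}

\begin{proof}
Unless $v\prec v'$, the space $\Hom(U_v,U_{v'})$ preserves $E$ or $E'$.  Hence $df$ is surjective at $(1,1)$.
The set of $g$ such that $df$ is surjective at $(1,g)$ is open.  It is stable under conjugation by $L$,
because $L$ fixes both flags.  Let $s\in\CC^*$ act by $s^k$ on the $k$-th summand of $U$ in the first order.
Conjugation by this subgroup of $L$ contracts $\mathcal U$ to $1$ as $s\to0$, so the open set is all of $\mathcal U$.
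The lemma follows because $f$ is $P'$-equivariant.
\end{proof}

Let $S_\lambda\subseteq\mathcal F$ be the cell containing the flags $\iota(M)^{-1}E$ with $M\in O_\lambda$.  Let
$Y_\lambda\subseteq\B(U)$ be the closure of the preimage of $S_\lambda$.

\begin{proposition}
\label{prop:schubert}
The $Y_\lambda$ are distinct Schubert varieties.  For every marked partition $\nu$, those with $\lambda\in\Spl(\nu)$
are adjacent.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:cells}, we have $f^{-1}(S_\lambda)=P'\times\iota(O_\lambda)$.  In particular, the cells $S_\lambda$
are distinct, and so are the $Y_\lambda$.

Given $g\in\mathcal U$, record the representation $M$ formed by its blocks along the arrows, together with the
remaining blocks of $g-\iota(M)$.  This defines an isomorphism $\mathcal U\cong R\times\CC^s$ taking $\iota(M)$ to
$(M,0)$.  Now let $\lambda$ run over $\Spl(\nu)$.  The sets $\iota(O_\lambda)$ are adjacent in $\mathcal U$ by
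Proposition~\ref{prop:quiver} and Lemma~\ref{lem:transfer}(2).  We then apply Lemma~\ref{lem:transfer}(1) to each
of the smooth morphisms in
$$\mathcal U\longleftarrow P'\times\mathcal U\stackrel{f}{\longrightarrow}\mathcal F\longleftarrow\B(U),$$
of which the first and last are surjective.  In turn, the sets $P'\times\iota(O_\lambda)$, the cells $S_\lambda$, and
the varieties $Y_\lambda$ are adjacent.
\end{proof}

\subsection{From Schubert varieties to Springer fibers}

In this subsection, $E'$ is an arbitrary flag with $m$ steps in a space $U$ of dimension $r$, as in
Section~\ref{sect:schubert}.

\begin{proposition}
\label{prop:springer}
Let $e$ be a nilpotent endomorphism of a space of dimension $N$ with $\dim(E'_j/E'_{j-1})$ Jordan blocks of
size $j$ for $1\leq j\leq m$, and with no other blocks.  There is an injective map $Y\mapsto C(Y)$ from Schubert
varieties in $\B(U)$ to components of $\B_e$ with the following properties.
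\begin{enumerate}
\item If $Y_1,\ldots,Y_k$ are adjacent, then $C(Y_1)\cap\cdots\cap C(Y_k)$ has codimension one in $\B_e$.
\item For $1\leq i<r$, we have $N-r+i\in\tau(C(Y))$ if and only if $Y$ is a union of lines of type $i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose subspaces $W_j$ with $E'_j=E'_{j-1}\oplus W_j$, and put
$$V:=\bigoplus_{j=1}^mW_j\otimes\CC[t]/(t^j),\qquad V^-:=\bigoplus_{j=1}^mW_j\otimes\CC[t]/(t^{j-1}).$$
We may take $e$ to be multiplication by $t$ on $V$.  Let $e^-$ be multiplication by $t$ on $V^-$.  We regard
$U$ as the subspace of constants in $V$.  Note that $\dim V^-=N-r$ and, by~\eqref{eq:dim},
\begin{equation}
\label{eq:dimsum}
\dim\B_e=\dim\B_{e^-}+\binom r2.
\end{equation}

Suppose $\xi\in\End(U)$ satisfies $\xi E'_j\subseteq E'_{j-1}$ for all $j$.  Make $U$ a $\CC[t]$-module by letting $t$ act
as $\xi$.  For $u\in W_j$, set
$$\phi_\xi(t^ku):=t^k(tu-\xi u)\in V,\qquad\pi_\xi(t^ku):=\xi^ku\in U.$$
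These formulas define $\CC[t]$-linear maps $\phi_\xi:V^-\to V$ and $\pi_\xi:V\to U$, because
$t^{j-1}(tu-\xi u)=0$ in $V$ and $\xi^ju=0$.  Clearly $\pi_\xi\phi_\xi=0$, and $\pi_\xi$ is the identity on $U$.
Since $tu\equiv\xi u$ modulo the submodule $\im\phi_\xi$, we have $V=U+\im\phi_\xi$.  Counting dimensions now shows
that
$$0\longrightarrow V^-\stackrel{\phi_\xi}{\longrightarrow}V\stackrel{\pi_\xi}{\longrightarrow}U\longrightarrow0$$
is exact.

We therefore have a morphism $\Psi:\B_{e^-}\times Z\to\B_e$ sending $(F^-,(F,\xi))$ to the flag
$$\phi_\xi(F^-_1)\subset\cdots\subset\phi_\xi(F^-_{N-r})\subset\pi_\xi^{-1}(F_1)\subset\cdots\subset\pi_\xi^{-1}(F_r).$$
The member of this flag of dimension $N-r$ is $\ker\pi_\xi$.  It determines the projection $\pi_\xi$ onto $U$,
hence $\xi$, and hence $F^-$ and $F$.  So $\Psi$ is injective.

Fix a component $C^-$ of $\B_{e^-}$, and let $C(Y)$ be the closure of $\Psi(C^-\times\Lambda(Y))$.
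By~\eqref{eq:dimsum}, it is a component of $\B_e$.  If $C(Y)=C(Y')$, then the two constructible images share a
dense subset of this component.  By injectivity, $\Lambda(Y)\cap\Lambda(Y')$ then has dimension $\binom r2$, so
$Y=Y'$.

If $Y_1,\ldots,Y_k$ are adjacent, then the distinct components $C(Y_i)$ all contain
$\Psi(C^-\times\bigcap_i\Lambda(Y_i))$, which has dimension $\dim\B_e-1$.  This proves (1).  Finally,
$e\,\pi_\xi^{-1}(F_{i+1})\subseteq\pi_\xi^{-1}(F_{i-1})$ if and only if $\xi F_{i+1}\subseteq F_{i-1}$, so (2) follows from
Lemma~\ref{lem:lines}.
\end{proof}

\begin{example}
Let $E'$ be a complete flag in $\CC^2$.  Then $Z$ is the union of the zero section of $T^*\PP^1$ and one cotangent
fiber.  The endomorphism $e$ has type $(2,1)$, and $\B_e$ consists of two projective lines meeting at a point.
The image of $\Psi$ is all of $\B_e$ except for one point.
\end{example}

\subsection{A triangle with three different labels}

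We return to the notation of Section~\ref{sect:toschubert} and take $n=2$, so $\dim U=8$.  Here $O_{(1,1)}=\{0\}$.
For $M\in O_{(2)}$, the four maps have rank one, and $\ker A_1=\ker B_1$.  For $G=\iota(M)^{-1}E$, the rank
formulas in the proof of Lemma~\ref{lem:cells} give
\begin{equation}
\label{eq:table}
\big(\dim(G_i\cap E'_j)\big)_{1\leq i,j\leq3}=\begin{pmatrix}1&1&2\\1&2&3\\2&3&5\end{pmatrix}.
\end{equation}
Let $Y'\subseteq\B(U)$ be the closure of the set of complete flags $F$ that refine some $G\in S_{(2)}$ and have
$F_1=G_1\cap E'_1$.  This is a Schubert variety of codimension one in $Y_{(2)}$.

\begin{proposition}
\label{prop:triangle}
Any two of $Y_{(1,1)}$, $Y_{(2)}$, and $Y'$ are adjacent.  Furthermore,
\begin{itemize}
\item $Y_{(1,1)}$ is a union of lines of type $1$ and also of lines of type $4$,
\item $Y_{(2)}$ is a union of lines of type $1$ but not of lines of type $4$, and
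\item $Y'$ is not a union of lines of type $1$.
\end{itemize}
\end{proposition}

\begin{proof}
We begin with the lines.  Both $Y_{(1,1)}$ and $Y_{(2)}$ are preimages from $\mathcal F$, so they are unions of lines
of each odd type.  The cell $S_{(1,1)}$ is the orbit of $E$, which gives
$Y_{(1,1)}=\{F\mid F_2=E'_1,\ F_6=E'_3\}$.  This is a union of lines of type $4$.

Suppose $Y_{(2)}$ were a union of lines of type $4$.  Using lines of types $3$, $4$, and $5$, we could then replace $G_2$, for
$G\in S_{(2)}$, by any four-dimensional space between $G_1$ and $G_3$ without leaving $\overline{S_{(2)}}$.
By~\eqref{eq:table}, the image of $G_3\cap E'_2$ in the four-dimensional space $G_3/G_1$ is a plane.  A general
replacement therefore meets $E'_2$ only in the line $G_1\cap E'_2$.  This is impossible, since
$\dim(G_2\cap E'_2)\geq2$ on $\overline{S_{(2)}}$.  Lastly, $F_1\subseteq E'_1$ holds on $Y'$, while $F_2\neq E'_1$ at a
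general point.  So $Y'$ is not a union of lines of type $1$.  In particular, the three varieties are distinct.

The varieties $Y_{(1,1)}$ and $Y_{(2)}$ are adjacent by Proposition~\ref{prop:schubert}.  A general point of $Y'$
lies over $S_{(2)}$, so it is a smooth point of both $Y'$ and $Y_{(2)}$.  The restriction of the conormal bundle of
$Y_{(2)}$ to such points lies in $\Lambda(Y')$ and has codimension one in $\Lambda(Y_{(2)})$.  Thus $Y'$ and $Y_{(2)}$ are
adjacent.

It remains to treat $Y'$ and $Y_{(1,1)}$.  Let $\PP=\PP(U_{a_0})$, and let $\mathcal F^+$ be the variety of pairs
$(\ell,G)$, where $G\in\mathcal F$ and $\ell$ is a line in $G_1$.  The map
$$f^+:P'\times\mathcal U\times\PP\to\mathcal F^+,\qquad f^+(h,g,\ell)=hg^{-1}(\ell,E)$$
is a base change of $f$, so it is smooth.  For $g=\iota(M)$ with $M\in O_{(2)}$, we have
$U_{a_0}\cap gU_{a_0}=\ker A_1$.  Hence $g^{-1}\ell\subseteq E'_1$ if and only if $\ell=\ker A_1$.  Repeating the proof of
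Proposition~\ref{prop:schubert} with $f^+$ in place of $f$, we see that it suffices to show that the $L$-orbits
$$O':=\{(M,\ker A_1)\mid M\in O_{(2)}\}\quad\text{and}\quad\{0\}\times\PP$$
are adjacent in $R\times\PP$.

The cotangent space of $\PP$ at $\ell$ consists of the endomorphisms $\zeta$ of $U_{a_0}$ with
$\im\zeta\subseteq\ell\subseteq\ker\zeta$.  A point of $T^*R\times T^*\PP$ is conormal to its $L$-orbit exactly when
$m_{a_0}+\zeta=0$ and the other moments vanish.  Let $y\in GL_2$ preserve $\ell$, and let $x$ be a nonzero nilpotent
matrix with kernel $\ell$.  Then $xy^{-1}$ and $yxy^{-1}$ are nonzero multiples of $x$.  By
Lemma~\ref{lem:rankdata}, the point $\Pi(x,y)$ lies over $O_{(2)}$.  It follows that
$$\big(\Pi(x,y),\,(\ell,\,x-yxy^{-1})\big)\in\Lambda(O').$$
Scaling $x$ to zero shows that $(\Pi(0,y),(\ell,0))\in\Lambda(O')$, and this point also lies in
$\Lambda(\{0\}\times\PP)$.  The pairs $(y,\ell)$ with $y\ell=\ell$ form a variety of dimension $4$, and
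$\dim L_0=12$.  By the injectivity of $\Theta$, the $L_0$-translates of these points form a set of dimension
$16=\dim(R\times\PP)-1$, as required.
\end{proof}

\section{Left cells and orbital varieties}
\label{sect:consequences}

We now make the comparison with Kazhdan--Lusztig theory precise.  For $u<w$ in $S_N$, the number
$\mu(u,w)=\mu(w,u)$ is the coefficient of $q^{(\ell(w)-\ell(u)-1)/2}$ in the Kazhdan--Lusztig polynomial $P_{u,w}(q)$.
It is zero by definition when $u$ and $w$ are incomparable.  In particular, $\mu(u,w)=0$ whenever $u$ and $w$ have the same sign.

\begin{corollary}
Let $e$ be as in the Main Theorem.
\begin{enumerate}
\item If $n=2$, so that $e$ has Jordan type $(4,4,3,3,2,2,1,1)$, then $\Gamma_e$ is not isomorphic to any subgraph of the
graph of a left cell.  This remains true after deleting from $\Gamma_e$ all edges between components with equal
$\tau$-invariants.
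\item Let $k\geq2$ and $n=4k-4$.  Under any labeling of the components of $\B_e$ by the elements of a left cell, there
are $k$ components that contain a common subvariety of codimension one and whose labels have $\mu=0$ in pairs.
\end{enumerate}
\end{corollary}

\begin{proof}
The triangle in part (3) of the Main Theorem survives the deletion, and a bipartite graph has no triangle.  For the
second statement, part (2) of the Main Theorem gives $2k-1$ components, and the labels of some $k$ of them have
the same sign.
\end{proof}

Let $\mathcal O$ be the conjugacy class of $e$, and let $\mathfrak n$ be the space of strictly upper triangular
$N\times N$ matrices.  The components of $\mathcal O\cap\mathfrak n$ are called {\bf orbital varieties}.

\begin{corollary}
For $e$ as in the Main Theorem, there are $\lfloor n/2\rfloor+1$ orbital varieties in $\mathcal O\cap\mathfrak n$ whose
common intersection has codimension one.
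\end{corollary}

\begin{proof}
The variety $\{g\in GL_N\mid g^{-1}eg\in\mathfrak n\}$ is a principal bundle over $\B_e$ for the Borel subgroup.  It is
also a principal bundle over $\mathcal O\cap\mathfrak n$ for the centralizer of $e$.  Both groups are connected.  Hence the
components of the two bases correspond, and the codimensions of their intersections agree.
\end{proof}

We end by identifying the smallest case of our construction.

\begin{example}
Let $n=2$, and refine $E'$ to a complete flag $\CC^1\subset\cdots\subset\CC^8$.  For $w\in S_8$, let
$$X_w:=\{F\mid\dim(F_i\cap\CC^j)\geq\#\{k\leq i\mid w(k)\leq j\}\text{ for all }i,j\}.$$
From~\eqref{eq:table} and the proof of Proposition~\ref{prop:triangle}, we read off
$$Y_{(1,1)}=X_{21654387},\qquad Y'=X_{26845173},\qquad Y_{(2)}=X_{62845173}.$$
These have dimensions $8$, $15$, and $16$.  The first and last form the pair studied by Kashiwara and
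Saito~\cite{KS} and by Braden~\cite{Bra}.  In our description, the divisor in which their conormal varieties meet
is the locus where the $2\times2$ matrix $y$ has a repeated eigenvalue.
\end{example}

\end{document}
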